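\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\reg}{reg}

\title{Pascal's Rule and the Betti Numbers of Graded Modules with Low Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a graded module of codimension $c\geq 3$ over a polynomial ring, generated in degree $0$, with first syzygies starting in degree $a\geq 2$ and with regularity at most $2a-2$. Boocher and Wigglesworth proved that the Betti numbers of $M$ add up to at least $\beta_0(M)(2^c+2^{c-1})$. We replace their computer-assisted case analysis by a short induction modeled on Pascal's rule. The same method gives the best possible lower bound for each ratio $\beta_i(M)/\beta_0(M)$ in terms of $c$ and $i$. This recovers their second theorem, that $\beta_i(M)\geq 2\beta_0(M)\binom ci$ for $c\geq 9$ and $1\leq i\leq\lceil c/2\rceil$.
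\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a standard graded polynomial ring over an arbitrary field $k$, and $M$ is a finitely generated graded $S$-module of codimension $c$. Write $\beta(M)=\sum_i\beta_i(M)$. The Total Rank Conjecture, now a theorem of Walker \cite{W} and, in characteristic two, of VandeBogert and Walker \cite{VW}, says that $\beta(M)\geq 2^c$. A question going back to Charalambous, Evans and Miller \cite{CEM} asks whether the bound jumps to $2^c+2^{c-1}$ once complete intersections are excluded; see \cite{BG,BHW} for its history and the known cases. The purpose of this note is to give a short proof of the following case.

\begin{Theorem}[{Boocher--Wigglesworth \cite[Theorem 1.1]{BW}}]\label{Main}
Suppose that $M$ is generated in degree $0$, that the least degree of a first syzygy of $M$ is $a\geq 2$, and that $\reg(M)\leq 2a-2$. If $c\geq 3$, then
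\[
\beta(M)\geq\beta_0(M)(2^c+2^{c-1}).
\]
\end{Theorem}

The regularity hypothesis was introduced by Erman \cite{Erman}, who showed that it forces $\beta_i(M)\geq\beta_0(M)\binom ci$. For large $c$, Theorem \ref{Main} is obtained in \cite{BW} by combining Erman's bound with the second main result of that paper.

\begin{Theorem}[{Boocher--Wigglesworth \cite[Theorem 1.2]{BW}}]\label{Double}
If $M$ is as in Theorem \ref{Main} and $c\geq 9$, then $\beta_i(M)\geq 2\beta_0(M)\binom ci$ for $1\leq i\leq\lceil c/2\rceil$.
\end{Theorem}

Our proof of Theorem \ref{Main} needs neither of these bounds, but the method reproves both. In fact it gives the following sharp form of Theorem \ref{Double}. We have not found this form in the literature, although the case $i=1$ can be read off from \cite[Section 4]{BW}.

\begin{Theorem}\label{Sharp}
If $M$ is as in Theorem \ref{Main} and $1\leq i\leq c$, then
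\[
\beta_i(M)\geq\beta_0(M)\,\frac{(c+1)(c+2)}{(i+1)(i+2)}\,\min\left\{\binom c{i-1},\binom ci\right\}.
\]
For each $c\geq 3$ and each such $i$, equality holds for some $M$.
\end{Theorem}

For example, the least possible value of $\beta_1(M)/\beta_0(M)$ is $(c+1)(c+2)/6$. This first reaches $2c$ at $c=9$, which accounts for the threshold in Theorem \ref{Double}.

Let us compare the methods. Following \cite{Erman} and \cite{BW}, we use Boij-S\"oderberg theory to pass from modules to pure diagrams, and we need no other outside result. The difficulty lies in the numerical inequality that remains. In \cite{BW} it is proved through a series of monotonicity lemmas for a function of five variables, together with Erman's theorem, a machine check of $36$ exceptional diagrams, and separate polynomial inequalities in codimensions $3$, $4$ and $5$, the last of them also by machine. We ask instead what happens when a degree is deleted from one end of a degree sequence. The answer is a pair of inequalities shaped like Pascal's rule (Lemma \ref{Pascal}). They come from two classical identities, the recurrence for divided differences and Newton's interpolation formula (see \cite{dB}). They make our lower bound double with each added degree, so only sequences of length three have to be examined.

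Section \ref{Background} states the numerical results. Section \ref{Reduction} reduces the three theorems to them and finishes the proof of Theorem \ref{Main}. Section \ref{Individual} is needed only for Theorems \ref{Double} and \ref{Sharp}.

\section{Boij-S\"oderberg Background}\label{Background}

The theory expresses any Betti diagram in terms of diagrams with at most one nonzero entry in each column. Here is a small instance.

\begin{Example}\label{Ex}
The Betti diagram of $k[x,y]/(x^2,xy)$ decomposes as
\[
\begin{pmatrix}1&-&-\\-&2&1\end{pmatrix}
=\frac12\begin{pmatrix}1&-&-\\-&3&2\end{pmatrix}
+\frac12\begin{pmatrix}1&-&-\\-&1&-\end{pmatrix}.
\]
\end{Example}

A \textbf{degree sequence of length $n$} is a sequence of positive integers $D=(d_1<\cdots<d_n)$; we leave the initial term $d_0=0$ out of the notation. The \textbf{pure diagram} $B(D)$ has a single nonzero entry $\pi_i(D)$ in each homological degree $i=0,\ldots,n$, located in internal degree $d_i$. These entries are given by the formulas of Herzog and K\"uhl \cite{HK}:
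\begin{equation}\label{HKeq}
\pi_0(D)=1,\qquad \pi_i(D)=\prod_{\substack{1\leq j\leq n\\ j\neq i}}\frac{d_j}{|d_j-d_i|}\quad(1\leq i\leq n).
\end{equation}
We put $\pi_i(D)=0$ for $i>n$. The pure diagrams in Example \ref{Ex} are $B(2,3)$ and $B(2)$. Interpolating the constant polynomial $1$ at $d_1,\ldots,d_n$ by Lagrange's formula and evaluating at $0$ gives the familiar relation
\begin{equation}\label{Alt}
\pi_0(D)-\pi_1(D)+\cdots+(-1)^n\pi_n(D)=0\qquad(n\geq 1).
\end{equation}

\begin{Definition}
A degree sequence $D$ of length $n\geq 1$ is \textbf{admissible} if $d_1\geq 2$ and $d_n-n\leq 2d_1-2$.
\end{Definition}

The numerical counterparts of Theorems \ref{Main} and \ref{Sharp} are as follows.

\begin{Theorem}\label{PureTotal}
If $D$ is admissible of length $n\geq 3$, then $\sum_{i=0}^n\pi_i(D)\geq 3\cdot 2^{n-1}$.
\end{Theorem}

\begin{Theorem}\label{PureSharp}
If $D$ is admissible of length $n\geq 3$ and $1\leq i\leq n$, then
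\[
\pi_i(D)\geq\frac{(n+1)(n+2)}{(i+1)(i+2)}\,\min\left\{\binom n{i-1},\binom ni\right\}.
\]
For each such $n$ and $i$, equality holds for some admissible $D$.
\end{Theorem}

They are linked to modules by the next theorem. Part (b) and the Cohen--Macaulay case of part (a) are proved in \cite{ES}, and the general case of (a) in \cite{BoijSoed}.

\begin{Theorem}[Eisenbud--Schreyer, Boij--S\"oderberg]\label{BS}\leavevmode
\begin{enumerate}
\item[(a)] If $M$ is generated in degree $0$ and has codimension $c$, then its Betti diagram is a finite sum $\sum_D\lambda_DB(D)$, where each $\lambda_D$ is a positive rational number and each $D$ has length at least $c$.
\item[(b)] If $D$ has length $c\leq\dim S$, then some positive multiple of $B(D)$ is the Betti diagram of a Cohen--Macaulay $S$-module of codimension $c$.
\end{enumerate}
\end{Theorem}

\section{Reduction to Sequences of Length Three}\label{Reduction}

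We first derive the statements about modules from the numerical ones, and then prove Theorem \ref{PureTotal}.

\subsection{Proofs of Theorems \ref{Main}, \ref{Double} and \ref{Sharp}}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Sharp}]
Decompose the Betti diagram of $M$ as in Theorem \ref{BS}(a), so that
\[
\beta_i(M)=\sum_D\lambda_D\pi_i(D)\qquad\text{and}\qquad\beta_0(M)=\sum_D\lambda_D.
\]
Let $D$ occur in the decomposition, with length $n\geq c$. There is no cancellation, so $d_1\geq a\geq 2$ and $d_n-n\leq\reg(M)\leq 2d_1-2$. Thus $D$ is admissible. The bounds in Theorems \ref{PureTotal} and \ref{PureSharp} increase with $n$, so they hold for $D$ with $c$ in place of $n$. Multiplying by $\lambda_D$ and summing gives both inequalities. For equality in Theorem \ref{Sharp}, apply Theorem \ref{BS}(b) to a sequence of length $c$ that gives equality in Theorem \ref{PureSharp}.
\end{proof}

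\begin{proof}[Proof of Theorem \ref{Double}]
As $i\leq(c+1)/2$, the minimum in Theorem \ref{Sharp} is $\binom c{i-1}$. Hence $\beta_i(M)\geq R\,\beta_0(M)\binom ci$, where
\[
R=\frac{i\,(c+1)(c+2)}{(i+1)(i+2)(c-i+1)}.
\]
If $i\leq 2$, then $R\geq\frac{(c+1)(c+2)}{6c}>\frac{c+3}6\geq 2$. If $i\geq 3$, then $(i+1)(c-i+1)\leq(c+2)^2/4$ gives
\[
R\geq 4\cdot\frac i{i+2}\cdot\frac{c+1}{c+2}\geq 4\cdot\frac35\cdot\frac{10}{11}>2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{PureTotal}}

From now on we fix an integer $a\geq 2$ and consider admissible sequences with $d_1=a$. Since the $d_j$ are strictly increasing integers, such a sequence satisfies
\begin{equation}\label{Range}
a+j-1\leq d_j\leq 2a+j-2\qquad(1\leq j\leq n).
\end{equation}
Call a sequence of integers $X=(x_1<\cdots<x_n)$ \textbf{narrow} if $x_n-x_1\leq a+n-2$, and define
\[
u_i(X)=\frac{a(a+1)\cdots(a+n-2)}{\prod_{j\neq i}|x_j-x_i|}\qquad(1\leq i\leq n).
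\]
The numerator and the denominator each have $n-1$ factors. For other values of $i$ we put $u_i(X)=0$. When $n\geq 2$, write
\[
X'=(x_1,\ldots,x_{n-1})\qquad\text{and}\qquad X''=(x_2,\ldots,x_n).
\]
If $X$ is narrow, then so are $X'$ and $X''$. By \eqref{Range}, if $D$ is admissible with $d_1=a$, then $D$ is narrow and $D'$ is admissible.

\begin{Lemma}\label{Pascal}
Let $X$ be narrow and let $D$ be admissible with $d_1=a$, both of length $n\geq 2$. Then for $1\leq i\leq n$,
\[
u_i(X)\geq u_i(X')+u_{i-1}(X'')\qquad\text{and}\qquad\pi_i(D)\geq\pi_i(D')+u_i(D).
\]
\end{Lemma}

\begin{proof}
Directly from the definitions,
\[
u_i(X')+u_{i-1}(X'')=\frac{x_n-x_i}{a+n-2}\,u_i(X)+\frac{x_i-x_1}{a+n-2}\,u_i(X)\leq u_i(X).
\]
Likewise $\pi_i(D')=\frac{d_n-d_i}{d_n}\pi_i(D)$, so by \eqref{Range},
\[
\pi_i(D)-\pi_i(D')=\frac{d_i}{d_n}\,\pi_i(D)=\frac{d_1\cdots d_{n-1}}{\prod_{j\neq i}|d_j-d_i|}\geq u_i(D).\qedhere
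\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{PureTotal}]
Put $U(X)=\sum_{i=1}^n u_i(X)$ and $T(D)=\sum_{i=0}^n\pi_i(D)$. We show by induction on $n\geq 3$ that
\[
U(X)\geq 3\cdot 2^{n-2}\qquad\text{and}\qquad T(D)\geq 3\cdot 2^{n-1}
\]
for all $X$ and $D$ as in Lemma \ref{Pascal}. Summing that lemma over $i$ gives
\[
U(X)\geq U(X')+U(X'')\qquad\text{and}\qquad T(D)\geq T(D')+U(D),
\]
which is the inductive step.

It remains to treat $n=3$. Let $g=x_2-x_1$ and $h=x_3-x_2$, and put $s=g+h\leq a+1$. Then
\[
\frac1g+\frac1h\geq\frac3a.
\]
Indeed, for $a\geq 3$ the left side is at least $\frac4s\geq\frac4{a+1}\geq\frac3a$, and for $a=2$ it is $1+1$ or $1+\frac12$. Therefore
\[
U(X)=a(a+1)\left(\frac1{gs}+\frac1{gh}+\frac1{hs}\right)=\frac{2(a+1)}s\cdot a\left(\frac1g+\frac1h\right)\geq 6.
\]
Taking $X=D$, we also find
\[
\pi_2(D)=\frac{a(a+s)}{gh}=\left(1+\frac as\right)\cdot a\left(\frac1g+\frac1h\right)\geq\left(1+\frac23\right)\cdot 3=5,
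\]
and so $T(D)=2(1+\pi_2(D))\geq 12$ by \eqref{Alt}.
\end{proof}

The proof of Theorem \ref{Main} is now complete.

\begin{Remark}
If we start the induction at $n=1$ and do not sum over $i$, then Lemma \ref{Pascal} and Pascal's rule give $u_i(X)\geq\binom{n-1}{i-1}$ and then $\pi_i(D)\geq\binom ni$. This is Erman's inequality \cite{Erman} for admissible sequences.
\end{Remark}

\section{Proof of Theorem \ref{PureSharp}}\label{Individual}

To bound a single $u_i$ we again delete terms from the ends of the sequence. When $x_i$ is the middle term, we delete both ends at once.

\begin{Lemma}\label{Weights}
If $X$ is narrow of length $n$ and $1\leq i\leq n$, then $u_i(X)\geq\min\left\{\binom n{i-1},\binom ni\right\}$.
\end{Lemma}

\begin{proof}
Replacing $X$ by $(-x_n,\ldots,-x_1)$ and $i$ by $n+1-i$ changes neither side. So it is enough to show that $u_i(X)\geq\binom n{i-1}$ whenever $n\geq 2i-1$. We use induction on $n$, the case $n=1$ being trivial. If $n\geq 2i$, then Lemma \ref{Pascal} gives
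\[
u_i(X)\geq\binom{n-1}{i-1}+\binom{n-1}{i-2}=\binom n{i-1}.
\]

Suppose that $n=2i-1\geq 3$. Put $g=x_i-x_1$, $h=x_n-x_i$ and $t=a+n-2$, so that $g+h\leq t$ and $t\geq n$. Then
\[
\frac{t(t-1)}{gh}\geq\frac{4n}{n+1}.
\]
For $t\geq n+1$ this follows from $gh\leq t^2/4$. For $t=n$ it follows from $gh\leq(n^2-1)/4$, which holds because $n$ is odd. The inductive hypothesis for the narrow sequence $Y=(x_2,\ldots,x_{n-1})$ now yields
\[
u_i(X)=\frac{t(t-1)}{gh}\,u_{i-1}(Y)\geq\frac{4n}{n+1}\binom{n-2}{i-2}=\binom n{i-1}.\qedhere
\]
\end{proof}

The first step below, which moves the degrees after $d_i$ to the bottom row of the diagram, is taken from \cite{Erman} and \cite{BW}.

\begin{proof}[Proof of Theorem \ref{PureSharp}]
Let $a=d_1$. For $j>i$, the factor $d_j/(d_j-d_i)$ in \eqref{HKeq} decreases as $d_j$ grows. By \eqref{Range} we may therefore assume that $d_j=2a+j-2$ for all $j>i$; this replacement keeps $D$ admissible. Now
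\[
\pi_i(D)=u_i(D)\prod_{j=1}^{i-1}\frac{d_j}{a+j-1}\prod_{j=i+1}^n\frac{2a+j-2}{a+j-2}.
\]
Each factor in the first product is at least $1$. In the second, $\frac{2a+j-2}{a+j-2}\geq\frac{j+2}j$ because $(a-2)(j-2)\geq 0$. Hence
\begin{equation}\label{Telescope}
\pi_i(D)\geq u_i(D)\prod_{j=i+1}^n\frac{j+2}j=u_i(D)\,\frac{(n+1)(n+2)}{(i+1)(i+2)},
\end{equation}
and Lemma \ref{Weights} gives the bound.

For equality, let $D$ be the sequence $(2,3,\ldots,n+2)$ with one term omitted: omit $i+2$ if $i\leq(n+1)/2$, and omit $i+1$ otherwise. Then $D$ is admissible with $a=2$, and we have $d_j=j+1$ for $j<i$ and $d_j=j+2$ for $j>i$. Thus \eqref{Telescope} is an equality. Finally, $u_i(D)$ equals $\frac{n!}{(i-1)!\,(n-i+1)!}=\binom n{i-1}$ in the first case and $\frac{n!}{i!\,(n-i)!}=\binom ni$ in the second, and in each case this is the minimum in the statement.
\end{proof}

\end{document}
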